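\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}[1]{\mathcal D(#1)}
\newcommand{\m}{\mathsf m}
\newcommand{\A}{\mathcal A}
\newcommand{\Lb}{\mathcal L}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Large data null controllability of the Jordan--Moore--Gibson--Thompson
equation, uniformly in the vanishing relaxation time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Jordan--Moore--Gibson--Thompson (JMGT) equation of nonlinear acoustics is
hyperbolic and of third order in time. When the relaxation time $\tau$ vanishes it
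turns into the Westervelt equation, which is of parabolic type. Small solutions are
known to decay uniformly in $\tau$, whereas large solutions may blow up. We show that,
in dimension at most three, \emph{every non-degenerate state, of any size, can be
brought to rest in any prescribed time, at a cost which is uniform as $\tau\to0$},
by a source whose support scans the domain quickly enough. The support may be an
arbitrarily small ball. It then brings the Westervelt equation exactly to rest, and
the JMGT equation to within $O(e^{-\kappa/\sqrt\tau})$ of rest. The JMGT equation is
brought exactly to rest if, in addition, a region observing the wave equation is
available at the end of the time interval. For small states we identify the necessary
and sufficient condition on the scan: almost every point must spend a uniformly
positive time in the support. Finally, we construct JMGT controls which converge
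\emph{strongly}, together with their trajectories, to a null control and a trajectory
of the Westervelt equation.
\end{abstract}

\section{Introduction}

In the applications of high intensity ultrasound the pressure field is driven by
sources, often by a focus which is moved through the medium. A standard model for the
pressure $u$ under a source $f$ is the JMGT equation
\begin{equation}\label{jmgt}
\tau u_{ttt}+(1-2ku)u_{tt}-c^2\Delta u-b\Delta u_t=2k(u_t)^2+f,
\qquad b=\delta+\tau c^2 .
\end{equation}
Here $c>0$ is the speed of sound, $\delta>0$ its diffusivity, $k$ the parameter of
nonlinearity and $\tau>0$ the thermal relaxation time. Since $\tau$ is very small,
one usually works with the Westervelt equation
\begin{equation}\label{west}
(1-2ku)u_{tt}-c^2\Delta u-\delta\Delta u_t=2k(u_t)^2+f .
\end{equation}
Bongarti, Charoenphon and Lasiecka \cite{BCL} justified this replacement for free
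solutions which are small in a low topology. Such solutions decay uniformly in
$\tau$ and converge strongly to solutions of \eqref{west}. Some restriction on the
size is unavoidable, because large free solutions can blow up \cite{NW}.

We ask what becomes of this picture when the source is at our disposal. Can a large
wave be silenced before it breaks down? Does the cost stay bounded as $\tau\to0$?
Is a control designed for \eqref{west} close to a control for \eqref{jmgt}? We give
positive answers to the three questions.

The difficulty is that \eqref{jmgt} contains three different dynamics. Spatial
frequencies below $\tau^{-1/2}$ diffuse. Frequencies above $\tau^{-1/2}$ propagate,
at a speed which tends to infinity. In addition, every frequency carries a memory
component which neither propagates nor is smoothed, and which the control can reach
only by passing over it. The nonlinearity acts on the principal part of
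\eqref{west} and couples all three.

\subsection{The model and related literature}

Let $\Omega\subset\mathbb R^n$, $n\le3$, be a bounded connected open set with smooth
boundary. Let $A=-\Delta$, with $\D A=H^2(\Omega)\cap H^1_0(\Omega)$. We allow any real
$k\in L^\infty(\Omega)$, and we treat \eqref{jmgt} and \eqref{west} together by writing,
for $\tau\in[0,1]$,
\begin{equation}\label{eq}
L_\tau u=N(u)+f,\qquad
L_\tau u:=\tau u_{ttt}+u_{tt}+c^2Au+bAu_t,\qquad N(u):=k(u^2)_{tt}.
\end{equation}

\medskip\noindent
\textbf{Notation.} The norms of $L^2(\Omega)$, $L^2(\omega)$ and $L^2(I\times\Omega)$,
where $\omega\subset\Omega$ and $I$ is a time interval, are denoted by $\|\cdot\|$,
$\|\cdot\|_\omega$ and $\|\cdot\|_I$. We write $\Pi_\Lambda$ for the spectral projection
of $A$ on $[0,\Lambda]$, and $\Pi_\Lambda^\perp=1-\Pi_\Lambda$. We put $\alpha=c^2/b$.
Constants may depend on $\Omega,c,\delta,k$, and \emph{never depend on $\tau$}.

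The state is $U=(u,u_t,u_{tt})$. We use the phase space $\mathbb H_1^\tau$ of
\cite{BCL}, with norm
\[
\|U\|_\tau^2=\|Au\|^2+\|A^{1/2}u_t\|^2+\tau\|u_{tt}\|^2 ,
\]
the third component being dropped when $\tau=0$. Solutions belong to the space
$X^\tau(I)$ of functions with $U\in C(\bar I;\mathbb H_1^\tau)$ and
$u_{tt}\in L^2(I\times\Omega)$. We set
\[
\|u\|_{X^\tau(I)}=\sup_I\|U\|_\tau+\|u_{tt}\|_I,\qquad
|u|_*=\sup_I\big(\|u\|_{L^\infty}+\|u_t\|_{L^4}\big).
\]
Sobolev's embeddings give
\begin{equation}\label{bil}
\|N(u)\|_I\le C|u|_*\|u\|_{X^\tau},\qquad
\|N(u)-N(v)\|_I\le C(\|u\|_{X^\tau}+\|v\|_{X^\tau})\|u-v\|_{X^\tau},
\end{equation}
where $C$ depends only on an upper bound for $|I|$. On a fixed interval, bounded
subsets of $X^0$ are precompact for $|\cdot|_*$, by the Aubin--Lions lemma. Hence, for
every $\varepsilon>0$,
\begin{equation}\label{ehr}
|u|_*\le\varepsilon\|u\|_{X^\tau(I)}+C_\varepsilon\|u\|_I .
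\end{equation}
We call $u$ \emph{non-degenerate} if $\operatorname{ess\,inf}(1-2ku)>0$. The following
wellposedness facts rest on familiar energy estimates. They are proved in the
appendix.

\begin{proposition}\label{wp}
Let $I=(0,T)$ and $\tau\in[0,1]$. Suppose that $\|\bar u\|_{X^\tau(I)}\le M$ and
$a:=1-2k\bar u\ge a_0>0$. Put $\Lb e=\tau e_{ttt}+(ae)_{tt}+c^2Ae+bAe_t$. There are
$C,\varepsilon_0>0$, depending on $T,M,a_0$, with the following properties.
\begin{enumerate}
\item[(a)] The equation $\Lb e=G$ with initial state $E_0$ has a unique solution, and
$\|e\|_{X^\tau}\le C(\|E_0\|_\tau+\|G\|_I)$. If $E_0=0$, then also
$\|e\|_I\le C\sup_t\|\int_0^tG\,ds\|$.
\item[(b)] Let $F=L_\tau\bar u-N(\bar u)$. If
$d:=\|U_0-\bar U(0)\|_\tau+\|f-F\|_I\le\varepsilon_0$, then \eqref{eq} has a unique
non-degenerate solution with initial state $U_0$. It satisfies
$\|u-\bar u\|_{X^\tau}\le Cd$ and $1-2ku\ge a_0/2$.
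\item[(c)] Let $L_\tau v^\tau=G$ with initial state $(v_0,v_1,v_2^\tau)$. Here
$G\in L^2(I\times\Omega)$ and $(v_0,v_1)\in\D A\times\D{A^{1/2}}$ are fixed, and
$\sqrt\tau\|v_2^\tau\|\to0$. Then
$\|v^\tau-v^0\|_{X^0}+\sup_I\sqrt\tau\|v_{tt}^\tau\|\to0$ as $\tau\to0$.
\end{enumerate}
\end{proposition}

Small data theories for \eqref{west} and \eqref{jmgt} were developed in \cite{KL,KLP},
and the limit $\tau\to0$ was studied in \cite{KN,BCL}. The survey \cite{K} describes
the present state of the subject, including optimal control (see \cite{BL}). The
memory component appears in the spectral analysis of \cite{MMT} as an accumulation of
eigenvalues at $-c^2/b$.

The use of a moving support to overcome such an accumulation goes back to Martin,
Rosier and Rouchon \cite{MRR}. Chaves-Silva, Rosier and Zuazua \cite{CRZ} proved null
controllability of the linearization of \eqref{west} in several dimensions, for a
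support carried by a flow and subject to topological conditions. Lizama and Zamorano
\cite{LZ} obtained moving control results for the linearization of \eqref{jmgt}, and
L\"u, Zhang and Zuazua \cite{LuZZ} treated waves with memory. These works concern
linear equations with fixed parameters. In another direction, L\'opez, Zhang and
Zuazua \cite{LZZ} and Phung \cite{Ph} proved that the linear equation
$\tau y_{tt}+y_t-\Delta y=f$, which has no memory component, is null controllable
uniformly in $\tau$. We know of no earlier null controllability result for
\eqref{jmgt}, or for its linearization, which is uniform in $\tau$. Nor do we know of
one for large data, for either \eqref{jmgt} or \eqref{west}.

Several devices in our proofs are borrowed. We use the frequency by frequency
construction of Lebeau and Robbiano \cite{LR}, followed by a hyperbolic step as in
\cite{LZZ}. Sources are handled by the method of Liu, Takahashi and Tucsnak
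\cite{LTT}. The hyperbolic step uses the resolvent form of observability
\cite{BZ,M2} and a Gaussian transform in time, as in \cite{M1}. The idea that a
rapidly moving support acts like the whole region which it sweeps appears, for the
heat equation, in the work of Castro and Zuazua \cite{CZ}.

\subsection{Main results}

Fix $0<T_0<T$ and a non-empty open set $\omega\subset\Omega$. Controls are functions
$f\in L^2(Q)$, extended by zero, where $Q\subset(0,T)\times\Omega$ is measurable and
\begin{equation}\label{Q}
(T_0,T)\times\omega\subset Q .
\end{equation}
The least time which a point spends in the support is
\[
\ell(Q)=\operatorname*{ess\,inf}_{x\in\Omega}\,\big|\{t:(t,x)\in Q\}\big| .
\]
For some statements we assume that $\omega$ observes the wave equation:
\begin{equation}\tag{W}\label{W}
\|v\|^2\le C\int_0^{T_\omega}\|e^{it\sqrt A}v\|_\omega^2\,dt
\quad\text{for some $C,T_\omega$ and all }v\in L^2(\Omega).
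\end{equation}
This holds under the geometric control condition of \cite{BLR}, and in particular
when $\omega$ is a neighborhood of $\partial\Omega$ in $\Omega$. No relation between
$T_\omega$ and $T$ is required. For $\tau=0$ we read $e^{-\kappa/\sqrt\tau}$ as $0$.

\begin{theorem}[\bf small states]\label{thm1}
\begin{enumerate}
\item[(a)] Let $\ell>0$. There are $\tau_0,\rho,\kappa,C>0$, depending on
$\ell,T_0,T,\omega$, with the following property. Let $Q$ satisfy \eqref{Q} and
$\ell(Q)\ge\ell$. Let $\tau\in[0,\tau_0]$ and $\|U_0\|_\tau\le\rho$. Then there is
$f\in L^2(Q)$ for which the solution of \eqref{eq} exists on $[0,T]$ and satisfies
\[
1-2ku\ge\tfrac12,\qquad \|f\|_{L^2(Q)}+\|u\|_{X^\tau}\le C\|U_0\|_\tau,\qquad
\|U(T)\|_\tau\le Ce^{-\kappa/\sqrt\tau}\|U_0\|_\tau .
\]
If \eqref{W} holds, then $f$ can be chosen so that, in addition, $U(T)=0$.
\item[(b)] Let $\ell(Q)=0$ and $\tau\in[0,1]$. Then there are arbitrarily small states
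$U_0$ from which no $f\in L^2(Q)$ produces a solution $u\in X^\tau(0,T)$ with $U(T)=0$.
\end{enumerate}
\end{theorem}

Our principal result removes the smallness. We say that $Q$ \emph{scans $\Omega$ with
period $h$ and fraction $\theta$} if, for every interval $I\subset(0,T_0)$ of length $h$,
\[
\big|\{t\in I:(t,x)\in Q\}\big|\ge\theta h\qquad\text{for a.e. }x\in\Omega .
\]

\begin{theorem}[\bf large states]\label{thm2}
Let $R>0$ and $a_0,\theta\in(0,1]$. There are $h_*,\tau_0,\kappa,C>0$, depending on
$R,a_0,\theta,T_0,T,\omega$, with the following property. Let $Q$ satisfy \eqref{Q} and
scan $\Omega$ with period $h\le h_*$ and fraction $\theta$. Let $\tau\in[0,\tau_0]$, and
let $U_0=(u_0,u_1,u_2)$ satisfy
\[
\|U_0\|_\tau\le R,\qquad 1-2ku_0\ge a_0 .
\]
Then there is $f\in L^2(Q)$ for which the solution of \eqref{eq} exists on $[0,T]$ and
satisfies
\[
1-2ku\ge a_0/8,\qquad \|f\|_{L^2(Q)}+\|u\|_{X^\tau}\le C,\qquad
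\|U(T)\|_\tau\le Ce^{-\kappa/\sqrt\tau}.
\]
If \eqref{W} holds, then $f$ can be chosen so that, in addition, $U(T)=0$.
\end{theorem}

For example, take a ball of any radius $\varepsilon$. Let its center run, with period
$h$, along a closed curve which passes within $\varepsilon/2$ of every point of
$\Omega$, and let it stand still during $(T_0,T)$. The fraction $\theta$ does not
depend on $h$. Thus one small moving source brings any non-degenerate state of the
Westervelt equation exactly to rest, in as short a time as we wish.

\begin{theorem}[\bf strong convergence]\label{thm3}
Assume \eqref{Q} and \eqref{W}. Let $0<T'<T$, with $\ell(Q\cap\{t>T'\})>0$. Let
$u^0\in X^0(0,T')$ be a non-degenerate solution of the Westervelt equation, with data
$(u_0,u_1)$ and control $f^0\in L^2(Q\cap\{t<T'\})$, which is at rest at time $T'$.
Extend $u^0$ and $f^0$ by zero. Let $\sqrt\tau\|u_2^\tau\|\to0$. Then for small $\tau$
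there are controls $f^\tau\in L^2(Q)$ which bring the JMGT equation from
$(u_0,u_1,u_2^\tau)$ to $U^\tau(T)=0$, and such that
\[
\|f^\tau-f^0\|_{L^2(Q)}+\|u^\tau-u^0\|_{X^0(0,T)}
+\sup_t\sqrt\tau\,\|u^\tau_{tt}\|\longrightarrow0\qquad\text{as }\tau\to0 .
\]
\end{theorem}

Theorem \ref{thm2}, applied on $(0,T')$ with $\tau=0$, supplies such a pair
$(u^0,f^0)$ for all non-degenerate data, provided that $Q$ satisfies its hypotheses on
that interval.

\begin{rmk}
By Theorem \ref{thm1}(b), a fixed support which omits a set of positive measure is
never enough. Condition \eqref{W} enters only in the last step of the construction,
which takes a time of order $\sqrt\tau$. We do not claim that it is necessary in this
form. The diffusivity $\delta>0$ is fixed throughout.
\end{rmk}

\section{Uniform (in $\tau$) control of small states -- proof of Theorem \ref{thm1}}

The argument is organized as follows.
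\begin{enumerate}
\item[\bf Step 1:] We factor $L_\tau$ exactly into a damped wave equation, for an
unknown $y$, and an equation for the memory whose generator is bounded.
\item[\bf Step 2:] Under \eqref{W}, we bring $y$ to rest in a time of order
$\sqrt\tau$, at cost $e^{C/\sqrt\tau}$.
\item[\bf Step 3:] On a terminal interval we drive $y$ down, in the presence of a
source, fast enough to pay for Step 2.
\item[\bf Step 4:] We use the scan to give the memory, in advance, the value which
Step 3 requires.
\item[\bf Step 5:] A fixed point argument gives part (a).
\item[\bf Step 6:] We prove part (b).
\end{enumerate}
Steps 1--4 concern the linear equation, and there we allow complex-valued functions.
We decrease $\tau_0$ finitely many times without further mention. We shall use the
spectral inequality \cite{JL}:
\begin{equation}\label{spec}
\|v\|\le Ce^{C\sqrt\Lambda}\|v\|_\omega\qquad\text{whenever }v=\Pi_\Lambda v .
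\end{equation}

\begin{proof}[Proof of Step 1]
Let $\mu$ be an eigenvalue of $A$. The number $-m$ is a root of
$\tau\lambda^3+\lambda^2+b\mu\lambda+c^2\mu$ if and only if
\[
m=\alpha+\frac{m^2(1-\tau m)}{b\mu}.
\]
For $\mu$ larger than some $\mu_*$, the contraction principle gives a positive
solution $m_\mu=\alpha+O(1/\mu)$. For each of the finitely many remaining eigenvalues,
Rouch\'e's theorem gives a solution $m_\mu\in\mathbb C$ which stays bounded as
$\tau\to0$. Let $\m$ be the function of $A$ defined by the numbers $m_\mu$, and let
$\Gamma=1-\tau\m$. Then $\m$ is bounded uniformly in $\tau$, and
\[
L_\tau=(\partial_t+\m)(\tau\partial_t^2+\Gamma\partial_t+bA-\m\Gamma),
\]
where the factors commute. Therefore, if $L_\tau u=G$, the functions
\[
y=u_t+\m u,\qquad z=\tau u_{tt}+\Gamma u_t+(bA-\m\Gamma)u
\]
satisfy
\begin{equation}\label{yz}
\tau y_{tt}+\Gamma y_t+(bA-\m\Gamma)y=G,\qquad z_t+\m z=G .
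\end{equation}
Put $Y=(y,y_t)$ and $|Y|^2=\|A^{1/2}y\|^2+\tau\|y_t\|^2$; when $\tau=0$, $Y$ consists of
$y$ alone. The pair $(Y,u)$ determines $U$, and $\|U\|_\tau$ is equivalent to
$|Y|+\|Au\|$. Moreover
\begin{equation}\label{zu}
\|z-bAu\|\le C(|Y|+\|u\|).
\end{equation}

We need three estimates for $y$. First, the multiplier $\bar y_t$ and Gronwall's lemma
give, on $I=(0,h)$ with $h\le T$,
\begin{equation}\label{en}
\sup_I|Y|+\|y_t\|_I\le C(|Y(0)|+\|G\|_I).
\end{equation}
Second, let $G=0$. For large $\mu$ the corresponding component satisfies
$\tau y''+\gamma y'+\nu y=0$, with $\gamma\in[\frac12,1]$ and $\nu\in[\frac12b\mu,b\mu]$.
Let $\epsilon$ be a small multiple of $\min(\mu,1/\tau)$. The quantity
\[
\tfrac\tau2|y'|^2+\tfrac12(\nu+\epsilon\gamma)|y|^2+\epsilon\tau\Re(y'\bar y)
\]
is equivalent to $\tau|y'|^2+\mu|y|^2$, and its derivative is
$-(\gamma-\epsilon\tau)|y'|^2-\epsilon\nu|y|^2$. Hence there is $c_1>0$ such that, for
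all sufficiently large $\Lambda$,
\begin{equation}\label{decay}
|\Pi_\Lambda^\perp Y(t)|\le Ce^{-c_1\min(\Lambda,1/\tau)t}\,|\Pi_\Lambda^\perp Y(0)| .
\end{equation}
Third, still with $G=0$, regard \eqref{yz} as a first order equation for
$\Pi_\Lambda y_t$. Since $\Re\Gamma\ge\frac12$, we find for $\tau>0$
\[
\sqrt\tau\|\Pi_\Lambda y_t(h)\|\le\big(e^{-h/2\tau}+C\sqrt{\tau\Lambda}\big)|Y(0)| .
\]
Together with \eqref{decay}, this shows that for given $h,\varepsilon>0$, all large
$\Lambda$, and all $\tau$ small in terms of $h,\varepsilon,\Lambda$,
\begin{equation}\label{smooth}
|\Pi_\Lambda^\perp Y(h)|+\sqrt\tau\|y_t(h)\|\le\varepsilon|Y(0)| .\qedhere
\end{equation}
\end{proof}

\begin{lemma}[\bf Step 2]\label{hyp}
Assume \eqref{W}. There are $T_*,\beta,C>0$ with the following property for small
$\tau>0$. Let $I=(0,T_*\sqrt\tau)$. Given $Y(0)$ and $F\in L^2(I\times\Omega)$, there is
$f\in L^2(I\times\omega)$, linear in $(Y(0),F)$, such that the solution of the first
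equation in \eqref{yz}, with $G=f+F$, satisfies $Y(T_*\sqrt\tau)=0$. Moreover
\[
\|f\|_I\le Ce^{\beta/\sqrt\tau}(|Y(0)|+\|F\|_I).
\]
\end{lemma}

\begin{proof}
Put $\sigma=1/(2\sqrt\tau)$, $t=\sqrt\tau s$ and $y=e^{-\sigma s}\psi$. The equation for
$\psi$ has the operator
\[
\partial_s^2-\sqrt\tau\,\m\,\partial_s+bA-\sigma^2+\tfrac12\m-\m\Gamma .
\]
The adjoint equation therefore has the form
\begin{equation}\label{adj}
\varphi''+D_1\varphi'+(bA-\sigma^2+D_0)\varphi=0,\qquad
\|D_0\|\le C,\quad\|D_1\|\le C/\sigma,
\end{equation}
where $D_0,D_1$ are functions of $A$. Let $E(s)=\|\varphi(s)\|+\|A^{-1/2}\varphi'(s)\|$.
Differentiating $(b\mu+\sigma^2)|\varphi|^2+|\varphi'|^2$ for each eigenvalue gives
\begin{equation}\label{grow}
E(s)\le C\sigma e^{C\sigma|s|}E(0).
\end{equation}
Let $O(S)=\|\varphi\|_{L^2((-S,S)\times\omega)}$. It suffices to find $S'$ such that
\begin{equation}\label{obs}
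E(0)\le Ce^{C\sigma}O(S').
\end{equation}
Indeed, by \eqref{grow} the same bound then holds for $\sup_{|s|\le S'}E(s)$. The lemma
follows by duality, with $T_*=2S'$ and with $f$ coming from the control of least norm.

Let $\Lambda=2\sigma^2/\delta$. Split $\varphi=\varphi^{\rm l}+\varphi^{\rm h}$, where
$\varphi^{\rm l}=\Pi_\Lambda\varphi$, and define $E^{\rm l},E^{\rm h}$ accordingly.

\emph{High frequencies.} On the range of $\Pi_\Lambda^\perp$ put
$B=(bA-\sigma^2)^{1/2}$. There $B$ is comparable with $\sqrt A$, and $B\ge\sigma$.
Condition \eqref{W} and Duhamel's formula give, for every real $r$,
\[
\|v\|\le C\|(\sqrt A-r)v\|+C\|v\|_\omega .
\]
Given $\xi\in\mathbb R$, choose $r=((\xi^2+\sigma^2)/b)^{1/2}$. Since
$\sqrt\mu-r=(b\mu-\sigma^2-\xi^2)/(b(\sqrt\mu+r))$, we obtain
\begin{equation}\label{res}
\|v\|\le C\|B^{-1}(B^2-\xi^2)v\|+C\|v\|_\omega\qquad\text{if }v=\Pi_\Lambda^\perp v .
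\end{equation}
The energy $H=\|\varphi^{\rm h}\|^2+\|B^{-1}(\varphi^{\rm h})'\|^2$ satisfies
$|H'|\le CH/\sigma$. It is thus comparable with $H(0)$ on $(-S,S)$, when
$1\le S\le\sigma$. Let $\chi(s)=\chi_1(s/S)$, with $0\ne\chi_1\in C_c^\infty(-1,1)$ real.
Apply \eqref{res} to the Fourier transform in $s$ of $\chi\varphi^{\rm h}$. By
Plancherel's theorem and \eqref{adj},
\[
\int\chi^2\|\varphi^{\rm h}\|^2ds\le CS(S^{-2}+\sigma^{-2})H(0)
+C\int_{-S}^S\|\varphi^{\rm h}\|_\omega^2ds .
\]
Testing \eqref{adj} with $\chi^2B^{-2}\varphi^{\rm h}$ gives
\[
\int\chi^2\|B^{-1}(\varphi^{\rm h})'\|^2ds\le\int\chi^2\|\varphi^{\rm h}\|^2ds+CH(0).
\]
Hence $SH(0)\le CH(0)+C\int_{-S}^S\|\varphi^{\rm h}\|_\omega^2ds$. We fix $S$ large and
apply \eqref{grow} to $\varphi^{\rm l}$. This yields, with a fixed constant $C_1$,
\begin{equation}\label{high}
E^{\rm h}(0)\le CO(S)+Ce^{C_1\sigma}E^{\rm l}(0).
\end{equation}

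\emph{Low frequencies.} Write \eqref{adj} as $V'=\A V$, with $V=(\varphi,\varphi')$. Let
$g(s)=(\sigma/4\pi)^{1/2}e^{-\sigma s^2/4}$. Computing for each eigenvalue, we have
\[
(v_0,v_1):=\Big(\int_{\mathbb R}g\varphi\,ds,\ -\int_{\mathbb R}g'\varphi\,ds\Big)
=e^{\A^2/\sigma}V(0).
\]
Let $\A_\mu$ be the $2\times2$ block of $\A$ belonging to $\mu$, and let $d_0,d_1$ be the
values of $D_0,D_1$ at $\mu$. Then $\A_\mu^2=-(b\mu-\sigma^2+d_0)-d_1\A_\mu$. In the norm
$|\varphi|+\mu^{-1/2}|\varphi'|$ we have $\|\A_\mu\|\le C(\sqrt\mu+\sigma^2)$.
Consequently, for large $\sigma$,
\begin{equation}\label{gauss}
\|e^{\A_\mu^2/\sigma}\|\le Ce^{\sigma-b\mu/(2\sigma)},\qquad
\|e^{-\A_\mu^2/\sigma}\|\le Ce^{2b\mu/\sigma}.
\end{equation}
Let $\Lambda'=M\sigma^2\ge\Lambda$, and let $S'\ge S$ be large. By \eqref{gauss} and
\eqref{grow}, for $i=0,1$,
\[
\|\Pi_{\Lambda'}^\perp v_i\|\le Ce^{(2-bM/4)\sigma}E(0),\qquad
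\|v_i\|_\omega\le C\sigma^2O(S')+Ce^{-\sigma S'^2/8}E(0).
\]
Apply \eqref{spec} to $\Pi_{\Lambda'}v_i$, and then use the second bound in
\eqref{gauss} for $\mu\le\Lambda$. We get
\[
E^{\rm l}(0)\le Ce^{C_2(1+\sqrt M)\sigma}
\Big(\sigma^2O(S')+\big(e^{(2-bM/4)\sigma}+e^{-\sigma S'^2/8}\big)E(0)\Big),
\]
where $C_2$ depends neither on $M$ nor on $S'$. Choose first $M$ and then $S'$ so large
that the coefficient of $E(0)$ is at most $Ce^{-(C_1+1)\sigma}$. Combining the result
with \eqref{high}, we can absorb $E(0)$ when $\sigma$ is large. This proves
\eqref{obs}.
\end{proof}

\begin{proof}[Proof of Step 3]
Choose $T_0<T_a<T_1<T$ with $T-T_a\le\min(1,\ell/2)$. Put
\[
h_j=\tfrac14(\tfrac23)^j(T-T_1),\qquad t_0=T_1,\qquad t_{j+1}=t_j+h_j .
\]
Let $K$ be a large constant, to be fixed below. Let $J$ be the first index with
$K\tau>h_J^2$, and let $J=\infty$ if $\tau=0$. For $j<J$ set $I_j=(t_j,t_{j+1})$. If
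$\tau>0$ and \eqref{W} holds, we add a last interval $I_J=(t_J,t_J+T_*\sqrt\tau)$. Let
$T_\tau$ be the right end of the union of these intervals. For small $\tau$ we have
$J\ge1$ and $T_\tau<T$.

Suppose that $Y(T_1)$ and a source $F$ on $(T_1,T_\tau)$ are given. We construct a
control $f$ supported in $\omega$, with $G=f+F$ in \eqref{yz}.

For $j<J$ let $\Lambda_j=K/h_j^2$, so that $\Lambda_j\le1/\tau$. Let $y^\circ$ be the
free solution with data $\Pi_{\Lambda_j}Y(t_j)$. Let $\chi$ be a cutoff at scale $h_j$
which equals $1$ near $t_j$ and vanishes after the midpoint of $I_j$. Then
$\chi y^\circ$ solves \eqref{yz} with the source
\[
G_j=\tau\chi''y^\circ+2\tau\chi'y^\circ_t+\Gamma\chi'y^\circ,\qquad
\|G_j\|_{I_j}\le Ch_j^{-1}|Y(t_j)| .
\]
On $I_j$ define
$f=\mathbf 1_\omega(\Pi_{\Lambda_j}\mathbf 1_\omega\Pi_{\Lambda_j})^{-1}G_j$, the inverse
being taken on the range of $\Pi_{\Lambda_j}$. Then $\Pi_{\Lambda_j}f=G_j$. Apart from
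the contribution of $F$, the frequencies $\mu\le\Lambda_j$ therefore vanish on the
second half of $I_j$, and the other frequencies decay there according to
\eqref{decay}. By \eqref{spec} and \eqref{en},
\begin{equation}\label{rec}
\begin{aligned}
\|f\|_{I_j}&\le Ce^{\beta\sqrt K/h_j}|Y(t_j)|,\\
|Y(t_{j+1})|&\le Ce^{(\beta\sqrt K-c_1K/2)/h_j}|Y(t_j)|+C\|F\|_{I_j}.
\end{aligned}
\end{equation}
Here $\beta$ and $C$ do not depend on $K$, and we take $\beta$ at least as large as in
Lemma \ref{hyp}. On $I_J$, if this interval is present, we use the control of that
lemma. Its cost is at most $Ce^{\beta\sqrt K/h_J}$, because $\tau^{-1/2}<\sqrt K/h_J$.

Introduce the weights
\[
w_j=e^{-4\beta\sqrt K/h_j},\qquad \rho_j=w_j^{3/4}.
\]
They satisfy $\rho_j^2=w_{j+1}$ and $e^{\beta\sqrt K/h_j}w_j=\rho_j$. Let
$\mathcal N=|Y(T_1)|+\sup_j\rho_j^{-2}\|F\|_{I_j}$. We fix $K$ so large that
\eqref{rec} gives
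\[
\frac{|Y(t_{j+1})|}{w_{j+1}}\le\frac12\,\frac{|Y(t_j)|}{w_j}+C\mathcal N .
\]
Then $|Y(t_j)|\le Cw_j\mathcal N$. On every interval, including $I_J$, it follows that
\[
\|f\|_{I_j}+\sup_{I_j}|Y|+\|y_t\|_{I_j}\le C\rho_j\mathcal N .
\]

We now recover $u$ \emph{backward} from $T_\tau$, by setting
\[
u(t)=-\int_t^{T_\tau}e^{(s-t)\m}y(s)\,ds .
\]
Then $u_t+\m u=y$, $u(T_\tau)=0$ and $L_\tau u=f+F$. We also integrate the equation for
$z$ backward. By the definition of $z$, its terminal value is bounded by
$C|Y(T_\tau)|$. When $\tau=0$, this value is zero and is taken as a limit in
$H^{-1}(\Omega)$. Using \eqref{zu} and $\sum_{i\ge j}\rho_i\le C\rho_j$, we conclude that
\begin{equation}\label{weighted}
\|f\|_{I_j}+\|u\|_{X^\tau(I_j)}\le C\rho_j\mathcal N\qquad\text{for all }j .
\end{equation}
If $\tau=0$ or \eqref{W} holds, then $U(T_\tau)=0$. Otherwise $T_\tau=t_J$, and
$1/h_{J-1}>\frac23(K\tau)^{-1/2}$ gives
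\begin{equation}\label{resid}
\|U(T_\tau)\|_\tau\le C\rho_{J-1}\mathcal N\le Ce^{-\kappa/\sqrt\tau}\mathcal N .
\end{equation}

The construction is linear, and it prescribes the value of $u$ at time $T_1$:
\begin{equation}\label{match}
u(T_1)=\mathcal U(Y(T_1),F),\qquad \|A\,\mathcal U(Y(T_1),F)\|\le C\mathcal N .\qedhere
\end{equation}
\end{proof}

Step 4 consists in achieving \eqref{match}. We begin with an approximate
controllability property of the limit equation.

\begin{lemma}\label{approx}
The states at time $T_1$ of the solutions of $L_0u=f$ with zero data and
$f\in L^2((T_0,T_1)\times\omega)$ are dense in $\D A\times\D{A^{1/2}}$.
\end{lemma}

\begin{proof}
A continuous functional on this space has the form
$\sum_\mu[(u,p_\mu)+(u_t,q_\mu)]$. The sum runs over the distinct eigenvalues,
$p_\mu$ and $q_\mu$ lie in the eigenspace of $\mu$, and
$\sum(\mu^{-2}\|p_\mu\|^2+\mu^{-1}\|q_\mu\|^2)<\infty$. Let $s_\mu$ solve
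$s''+\delta\mu s'+c^2\mu s=0$ with $s(0)=0$ and $s'(0)=1$. If the functional annihilates
the states in question, then
\[
\varphi(t)=\sum_\mu\big(s_\mu(t)p_\mu+s_\mu'(t)q_\mu\big)
\]
vanishes on $(0,T_1-T_0)\times\omega$.

For large $\mu$ the two characteristic roots are negative. One tends to $-c^2/\delta$
and the other is asymptotic to $-\delta\mu$. Hence $\varphi$ belongs to
$L^2((0,\infty)\times\Omega)$ and is holomorphic in $\Re t>0$, with values in
$L^2(\Omega)$. It therefore vanishes on $(0,\infty)\times\omega$. Taking the Laplace
transform, we find
\[
\sum_\mu\frac{p_\mu+\lambda q_\mu}{\lambda^2+\delta\mu\lambda+c^2\mu}=0
\quad\text{in }L^2(\omega),\qquad\Re\lambda>0 .
\]
The series is meromorphic in $\mathbb C\setminus\{-c^2/\delta\}$, so the identity
extends to that set. No denominator vanishes at $-c^2/\delta$, and a root $\lambda$
determines $\mu=-\lambda^2/(\delta\lambda+c^2)$. Different terms thus have different
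poles, and each term vanishes on $\omega$. So $p_\mu=q_\mu=0$ on $\omega$.
Eigenfunctions are analytic and $\Omega$ is connected, whence $p_\mu=q_\mu=0$.
\end{proof}

\begin{proof}[Proof of Step 4]
For $f\in L^2(Q\cap\{t<T_1\})$, solve $L_\tau u=f$ with zero data and put
\[
\mathcal Df=u(T_1)-\mathcal U(Y(T_1),0)\in\D A .
\]
We claim that $\mathcal D$ has a linear right inverse whose norm is bounded uniformly
in $\tau$ and $Q$.

Let $\|Au^*\|=1$, and let $U^*$ be the state with $u=u^*$ and $Y=0$. The time
$\ell_a(x)=|\{t<T_a:(t,x)\in Q\}|$ is at least $\ell/2$. Take
\[
f_1(t,x)=\mathbf 1_{Q\cap\{t<T_a\}}(t,x)\,e^{\alpha(T_1-t)}\,
\frac{b\,(Au^*)(x)}{\ell_a(x)} .
\]
This control and the corresponding solution $u$ are bounded in $L^2$ and in $X^\tau$,
respectively. Put $P=u+\tau u_t$. The equation reads
$(e^{\alpha t}bAu)_t=e^{\alpha t}(f_1-P_{tt})$. Integrating it gives
\[
bA\big(u(T_1)-u^*\big)
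=-P_t(T_1)+\alpha P(T_1)-\alpha^2\int_0^{T_1}e^{\alpha(s-T_1)}P(s)\,ds .
\]
The right side is bounded in $H^1_0(\Omega)$, except for the term $\tau u_{tt}(T_1)$,
which is $O(\sqrt\tau)$ in $L^2(\Omega)$. Also, \eqref{smooth} applies on $(T_a,T_1)$.
Given $\varepsilon>0$, we can therefore choose $\Lambda$, independently of $u^*$ and
$Q$, so that for small $\tau$
\[
\|U(T_1)-U^*-(v_0,v_1,0)\|_\tau\le\varepsilon
\]
for some $v_0,v_1$ in the range of $\Pi_\Lambda$ with
$\|Av_0\|+\|A^{1/2}v_1\|\le C$.

These pairs $(v_0,v_1)$ lie in a fixed space of finite dimension. Apply Lemma
\ref{approx} to the elements of a basis of this space, and Proposition \ref{wp}(c) to
the finitely many resulting controls. For small $\tau$ we obtain
$f_2\in L^2((T_0,T_1)\times\omega)$, of norm at most $C_\varepsilon$, which steers the
zero state to within $\varepsilon$ of $(v_0,v_1,0)$ for the operator $L_\tau$. Then
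$f_1-f_2$ reaches $U^*$ up to an error $2\varepsilon$. By \eqref{match},
\[
\|A(\mathcal D(f_1-f_2)-u^*)\|\le C\varepsilon,
\]
with $C$ independent of $\varepsilon$. Fix $\varepsilon$ with $C\varepsilon\le\frac12$.
Repeating the construction on the error and summing, we see that $\mathcal D$ is onto,
with preimages of uniformly bounded norm. The preimage of least norm gives the required
right inverse.

Now let $U_0$ and a source $F$ on $(0,T_\tau)$ be given. Let $(Y^\circ,u^\circ)$ be the
state at time $T_1$ of the solution of $L_\tau u=F$ with data $U_0$. On $(0,T_1)$ use
the control $f$ with
\[
\mathcal Df=\mathcal U(Y^\circ,F)-u^\circ .
\]
By linearity \eqref{match} holds. The solution therefore continues as the one
constructed in Step 3.
\end{proof}

\begin{proof}[Proof of Step 5]
Define
\[
\|u\|_{\mathcal X}=\|u\|_{X^\tau(0,T_1)}+\sup_j\rho_j^{-1}\|u\|_{X^\tau(I_j)},\qquad
\|F\|_{\mathcal F}=\|F\|_{(0,T_1)}+\sup_j\rho_j^{-2}\|F\|_{I_j}.
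\]
Take real parts in the preceding construction. For real data we obtain a linear map
$(U_0,F)\mapsto(u,f)$, with $f\in L^2(Q)$, $L_\tau u=f+F$, $U(0)=U_0$ and
\[
\|u\|_{\mathcal X}+\|f\|_{L^2(Q)}\le C(\|U_0\|_\tau+\|F\|_{\mathcal F}).
\]
By \eqref{bil}, applied on each interval,
\[
\|N(u)-N(v)\|_{\mathcal F}\le C(\|u\|_{\mathcal X}+\|v\|_{\mathcal X})\|u-v\|_{\mathcal X}.
\]
So, if $\|U_0\|_\tau$ is small, the map which sends $v$ to the solution with source
$F=N(v)$ is a contraction of the ball of radius $2C\|U_0\|_\tau$ in $\mathcal X$. Its
fixed point solves \eqref{eq} on $(0,T_\tau)$. If $\tau=0$ or \eqref{W} holds, then
$U(T_\tau)=0$, and we extend $u$ and $f$ by zero. Otherwise \eqref{resid} holds. We then
continue up to time $T$ with $f=0$, using Proposition \ref{wp}(b) with $\bar u=0$. In
both cases $1-2ku\ge\frac12$ if $\rho$ is small. This proves part (a).
\end{proof}

\begin{proof}[Proof of Step 6]
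Let $\ell(x)=|\{t:(t,x)\in Q\}|$ have essential infimum zero. Choose disjoint sets
$E_j\subset\{\ell(x)\le4^{-j}\}$ with $0<|E_j|\le8^{-j}$. Define $u_0\in\D A$ by
\[
Au_0=\varepsilon\sum_{j\ge1}2^{-j}|E_j|^{-1/2}\mathbf 1_{E_j}.
\]
The state $U_0=(u_0,0,0)$ has norm at most $\varepsilon$. Suppose that $f\in L^2(Q)$
brings it to rest. With $P=u-ku^2+\tau u_t$, equation \eqref{eq} reads
$(e^{\alpha t}bAu)_t=e^{\alpha t}(f-P_{tt})$. Therefore
\[
bAu_0+\int_0^Te^{\alpha t}f\,dt=\alpha P(0)+\alpha^2\int_0^Te^{\alpha t}P\,dt .
\]
After an integration by parts in the term $\tau u_t$, the right side is seen to lie in
$L^\infty(\Omega)$. On $E_j$ we have $Au_0\ge\varepsilon2^{j/2}$. For large $j$, the
Cauchy--Schwarz inequality thus gives
\[
\tfrac b2Au_0(x)\le e^{\alpha T}2^{-j}\|f(\cdot,x)\|_{L^2(0,T)}
\qquad\text{for a.e. }x\in E_j .
\]
Hence $\int_{E_j}\int_0^T|f|^2\ge\frac14b^2e^{-2\alpha T}\varepsilon^2$ for all large $j$.
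This contradicts $f\in L^2(Q)$.
\end{proof}

\section{Uniform (in $\tau$) control of large states -- proof of Theorem \ref{thm2}}

Let $\rho$ be the radius given by Theorem \ref{thm1}(a) on the time interval
$(T_0/2,T)$, with $\ell=\theta T_0/4$. If $h\le T_0/12$, then
$\ell(Q\cap\{t>T_0/2\})\ge\theta T_0/4$. It is essential that $\rho$ depends on $Q$ only
through this lower bound, and hence not on $h$. It suffices to reach
\begin{equation}\label{goal}
\|U(T_0/2)\|_\tau\le\rho
\end{equation}
with a bounded control and a bounded trajectory on which $1-2ku\ge a_0/8$. We proceed in
three steps.
\begin{enumerate}
\item[\bf Step 1:] We bring the state to rest with a source acting everywhere.
\item[\bf Step 2:] We replace this source by one supported in $Q$. The resulting error
is not small in $X^\tau$, but it is small in a lower topology, and this is enough to
control the nonlinearity.
\item[\bf Step 3:] We show that the error is small in the phase space at time $T_0/2$.
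\end{enumerate}
Below $I=(0,T_0/2)$, and constants may depend on $R,a_0,\theta,T_0$, but not on $h$.

\begin{proof}[Proof of Step 1]
Let $L_\tau w=0$ with data $U_0$. Then $\|w\|_{X^\tau}\le C$. Agmon's inequality
$\|v\|_{L^\infty}^2\le C\|A^{1/2}v\|\,\|Av\|$ gives
$\|w(t)-u_0\|_{L^\infty}\le C\sqrt t$. Fix $t_*\le T_0/4$ such that $1-2kw\ge a_0/2$ on
$[0,t_*]$. Let $\chi$ be a smooth function with values in $[0,1]$, which equals $1$ near
$0$ and vanishes after $t_*$. Put
\[
\bar u=\chi w,\qquad F=L_\tau\bar u-N(\bar u).
\]
Then $\bar U(0)=U_0$ and $a:=1-2k\bar u\ge a_0/2$. Moreover
\[
L_\tau\bar u=\tau(\chi'''w+3\chi''w_t+3\chi'w_{tt})+\chi''w+2\chi'w_t+b\chi'Aw ,
\]
so that $\|\bar u\|_{X^\tau}+\|F\|_I\le C$.
\end{proof}

\begin{proof}[Proof of Step 2]
Let $K_i=(ih,(i+1)h)$, and let $\ell_i(x)\ge\theta h$ be the time which $x$ spends in $Q$
during $K_i$. On each $K_i$ that meets $(0,t_*)$ define
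\[
f(t,x)=\frac{\mathbf 1_Q(t,x)}{\ell_i(x)}\int_{K_i}F(s,x)\,ds ,
\]
and set $f=0$ at all other times. Then $f=0$ after time $T_0/3$, and
$\|f\|_I\le\theta^{-1/2}\|F\|_I$. The function $\widetilde G(t)=\int_0^t(f-F)\,ds$
vanishes at the points $ih$. Consequently
\[
\sup_I\|\widetilde G\|\le C\sqrt h .
\]
Let $\Lb$ be the operator of Proposition \ref{wp} associated with $\bar u$, and solve
$\Lb e=f-F$ with zero data. By Proposition \ref{wp}(a), $\|e\|_{X^\tau}\le C$ and
$\|e\|_I\le C\sqrt h$. It follows from \eqref{ehr} and \eqref{bil} that
\begin{equation}\label{small}
|e|_*+\|N(e)\|_I\longrightarrow0\quad\text{as }h\to0,
\end{equation}
uniformly in $\tau$, $U_0$ and $Q$.

The function $\tilde u=\bar u+e$ is bounded in $X^\tau$. For small $h$ it satisfies
$1-2k\tilde u\ge a_0/4$. Since $N$ is quadratic,
\[
L_\tau\tilde u-N(\tilde u)=F+\Lb e-N(e)=f-N(e).
\]
We apply Proposition \ref{wp}(b) around $\tilde u$. For small $h$, the solution $u$ of
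\eqref{eq} with data $U_0$ and control $f$ exists on $I$ and satisfies
\begin{equation}\label{close}
1-2ku\ge a_0/8,\qquad\|u-\bar u-e\|_{X^\tau(I)}\le C\|N(e)\|_I .\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Step 3]
One integration of $\Lb e=f-F$ gives
\[
bAe+c^2\int_0^tAe\,ds=\widetilde G-\tau e_{tt}-(ae)_t .
\]
By Gronwall's lemma,
\[
\sup_I\|Ae\|\le C(\sqrt h+\sqrt\tau+|e|_*).
\]
On $(T_0/3,T_0/2)$ we have $\bar u=0$ and $L_\tau e=0$. Let $y=e_t+\m e$, and apply
\eqref{smooth} on this interval. For every $\varepsilon>0$ there is $\Lambda$ such that,
for small $\tau$,
\[
|Y(T_0/2)|\le C\varepsilon+\sqrt\Lambda\,\|y(T_0/2)\|\le C\varepsilon+C\sqrt\Lambda\,|e|_* .
\]
Choose $\varepsilon$ small, then $\Lambda$, and then $h_*$ and $\tau_0$. By \eqref{small}
and \eqref{close} we obtain \eqref{goal}. Theorem \ref{thm1}(a), applied on $(T_0/2,T)$,
completes the proof of Theorem \ref{thm2}.
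\end{proof}

\section{Strong convergence of controls and trajectories -- proof of Theorem \ref{thm3}}

On $(0,T')$ let $\bar u^\tau$ solve the linear equation
\[
L_\tau\bar u^\tau=f^0+N(u^0)
\]
with data $(u_0,u_1,u_2^\tau)$. For $\tau=0$ its solution is $u^0$. Proposition
\ref{wp}(c) gives
\[
\|\bar u^\tau-u^0\|_{X^0}+\sup_t\sqrt\tau\|\bar u^\tau_{tt}\|\to0 .
\]
In particular, for small $\tau$ the functions $\bar u^\tau$ are bounded in $X^\tau$ and
uniformly non-degenerate. By \eqref{bil},
\[
L_\tau\bar u^\tau-N(\bar u^\tau)-f^0=N(u^0)-N(\bar u^\tau)\to0
\quad\text{in }L^2((0,T')\times\Omega).
\]
Proposition \ref{wp}(b) now shows that the solution $u^\tau$ of the JMGT equation with the
same control $f^0$ exists on $[0,T']$, and that $\|u^\tau-\bar u^\tau\|_{X^\tau}\to0$.
Since $u^0$ is at rest at time $T'$, we have $\|U^\tau(T')\|_\tau\to0$.

Finally we apply Theorem \ref{thm1}(a) on $(T',T)$. It brings $U^\tau(T')$ exactly to
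rest, with a control and a trajectory whose norms are at most $C\|U^\tau(T')\|_\tau$. Let
$f^\tau$ be equal to this control on $(T',T)$ and to $f^0$ on $(0,T')$. It has all the
required properties. \qed

\appendix

\section{Proof of Proposition \ref{wp}}

\emph{(a)} We perform the estimates on Galerkin approximations in the eigenbasis of
$A$. Write the equation as
\[
\tau e_{ttt}+ae_{tt}+c^2Ae+bAe_t=H:=G-2a_te_t-a_{tt}e .
\]
Sobolev's embeddings give
$\|H\|\le\|G\|+C\|A^{1/2}e_t\|+C\|\bar u_{tt}\|\,\|Ae\|$. Testing with $e_{tt}$, we obtain
\[
\frac d{dt}\Big[\frac\tau2\|e_{tt}\|^2+\frac b2\|A^{1/2}e_t\|^2
+c^2(A^{1/2}e,A^{1/2}e_t)\Big]+\frac{a_0}2\|e_{tt}\|^2
\le c^2\|A^{1/2}e_t\|^2+C\|H\|^2 .
\]
One integration of the equation gives
\begin{equation}\label{once}
bAe(t)=bAe(0)-\big[\tau e_{tt}+(ae)_t\big]_0^t+\int_0^t(G-c^2Ae)\,ds .
\end{equation}
We have $\|(ae)_t\|\le C(\|A^{1/2}e_t\|+\|A^{1/2}e\|)$ and
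$\|A^{1/2}e(t)\|\le\|A^{1/2}e(0)\|+\int_0^t\|A^{1/2}e_t\|\,ds$. Therefore
\[
\Phi(t)=\|Ae\|^2+\|A^{1/2}e_t\|^2+\tau\|e_{tt}\|^2+\int_0^t\|e_{tt}\|^2ds
\]
satisfies
\[
\Phi(t)\le C\big(\|E_0\|_\tau^2+\|G\|_I^2\big)
+C\int_0^t\big(1+\|\bar u_{tt}\|^2\big)\Phi\,ds .
\]
Gronwall's lemma gives the first estimate, and a solution is obtained by passing to the
limit. The function $e_t+\alpha e$ solves a wave equation if $\tau>0$, and a heat
equation if $\tau=0$, with source in $L^2(I\times\Omega)$. Together with \eqref{once},
this gives continuity of the state in time.

Now let $E_0=0$. Put $e_1=\int_0^te\,ds$ and $e_2=\int_0^te_1\,ds$. Two integrations of
the equation give
\[
\tau e_t+ae+bAe_1+c^2Ae_2=G_2:=\int_0^t\!\!\int_0^sG\,ds'\,ds .
\]
Testing with $e$, we find
\[
\frac d{dt}\Big[\frac\tau2\|e\|^2+\frac b2\|A^{1/2}e_1\|^2
+c^2(A^{1/2}e_2,A^{1/2}e_1)\Big]+\frac{a_0}2\|e\|^2
\le c^2\|A^{1/2}e_1\|^2+C\|G_2\|^2 .
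\]
Gronwall's lemma yields the second estimate, and with it uniqueness.

\emph{(b)} The difference $e=u-\bar u$ must solve $\Lb e=f-F+N(e)$ with initial state
$U_0-\bar U(0)$. By (a) and \eqref{bil}, this problem is solved by contraction in the
ball of radius $2Cd$ in $X^\tau$, when $d$ is small. The lower bound for $1-2ku$ follows
from $\D A\subset L^\infty(\Omega)$. The difference of two non-degenerate solutions
satisfies $\Lb e=0$, where $\bar u$ is their mean, and so it vanishes.

\emph{(c)} Suppose first that $v_0$ and $v_1$ lie in the range of some $\Pi_\Lambda$, and
that $G$ is smooth in time with values in that range. Then $v^0$ is smooth, and
\[
L_\tau(v^\tau-v^0)=-\tau(v^0_{ttt}+c^2Av^0_t).
\]
The initial state of $v^\tau-v^0$ is $(0,0,v_2^\tau-v^0_{tt}(0))$, whose norm tends to
zero. The claim follows from (a) with $\bar u=0$. The general case follows by density,
because the constant in (a) does not depend on $\tau$. \qed

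\end{document}
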